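\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate,1]{label=(\arabic*)}
\def\D{\mathcal D}\def\M{\mathcal M}\def\U{\mathcal U}\def\G{\mathcal G}\def\R{\mathcal R}
\def\RR{\mathbb R}\def\DD{\mathbb D}\def\An{\mathbb A}\def\one{\mathbf 1}
\def\Sh{\operatorname{Sh}}\def\Shf{\operatorname{Sh}_{\mathrm{fac}}}
\def\PSh{\operatorname{PSh}}\def\PShc{\operatorname{PSh}^{\mathrm{cts}}}
\def\fib{\operatorname{fib}}\def\cof{\operatorname{cof}}\def\tcof{\operatorname{tcof}}
\def\colim{\operatorname*{colim}}\def\Hom{\operatorname{Hom}}\def\SP{\operatorname{SP}}
\def\op{\mathrm{op}}
\newcommand{\ch}[1]{\langle #1\rangle}

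\title{Sheaves on measures and the remainder of the Taylor tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Dold-Kan type correspondence which assumes neither a manifold, nor
local constancy, nor analyticity. For any compact metrizable space $X$ and
stable coefficients, the presheaves on $X$ that take directed unions to limits
are equivalent to the sheaves on the cone of all Radon measures on $X$ that are
constant along open segments. The equivalence is a Fourier-Sato transform. It
matches polynomial degree with the number of atoms and tensor product with
convolution. For a closed manifold it turns every good cofunctor of
Goodwillie-Weiss calculus, convergent or not, into a sheaf on the cone over the
Hilbert cube. Our main application is that the limit of the Taylor tower is the
hypercompletion of this sheaf. Thus the tower converges exactly when the sheaf
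satisfies hyperdescent, and the remainder is a sheaf all of whose stalks vanish.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $N$ be a closed smooth manifold and $\D$ a compactly generated stable
$\infty$-category. Manifold calculus \cite{Wei,GW} studies \emph{good
cofunctors}, the $\D$-valued presheaves $G$ on $N$ which
\begin{enumerate}[label=(\alph*)]
\item invert isotopy equivalences,
\item take increasing unions to limits.
\end{enumerate}
Such a functor has a Taylor tower
\[
G\longrightarrow T_\infty G=\lim_k T_kG\longrightarrow\cdots\longrightarrow T_1G\longrightarrow T_0G .
\]
The tower only depends on the values of $G$ on finite disjoint unions of disks,
and the remainder $\fib(G\to T_\infty G)$ need not vanish.

Dyckerhoff, Heine and Schneider \cite{DHS} call an isotopy invariant presheaf on
unions of disks an \emph{analytic sheaf}. In dimension one they show that their
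\emph{analytic expansion} functor identifies constructible sheaves on symmetric
products with analytic sheaves. For the line and the circle this is a geometric
form of the correspondences of Dold-Kan and Dwyer-Kan. They point out that the
functor will not be an equivalence in higher dimensions, and propose to look for
correspondences of the same type there.

We give such a correspondence in every dimension. It covers all good cofunctors,
so it describes the remainder along with the tower. Condition (a) and the
manifold can even be dropped. For this we replace the symmetric products by the
cone $\M=\M(X)$ of all positive Radon measures on a compact metrizable space $X$.
If $X$ is infinite, this is the open cone over the Hilbert cube. For a sheaf $F$
on $\M$ and an open set $U\subset X$ we put, following \cite{DHS},
\[
\An F(U)=\fib\big(F(\M)\to F(\{\mu\mid\mu(U)>0\})\big).
\]
We call $F$ \emph{facial} if it is constant along the open segments in $\M$, in
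families.

\begin{exa}\label{exa:finite}
If $X$ has $n$ points, then $\M=\RR_{\ge0}^n$. A facial sheaf is a cube
$(F_S)_{S\subset X}$, and $\An F(U)$ is the total fiber of $(F_S)_{S\subset U}$.
The presheaf with value $d$ on $X$ and $0$ on all other opens comes from the sheaf
with stalk $d[n]$ on the open orthant and $0$ on its boundary. The same presheaf
makes sense when $X$ is infinite, and it still comes from a facial sheaf. The
shift has then gone off to infinity: this sheaf is nonzero if $d$ is, yet all of
its stalks vanish.
\end{exa}

Sheaves without stalks on the Hilbert cube are known from Lurie's counterexample
to hypercompleteness \cite[\S6.5.4]{HTT}. We will see that they account precisely
for the divergence of Taylor towers. The results fall into two groups.

\subsection*{The cone $\M(X)$ of a compact space}
The following is proved in \S\ref{sec:dk}.
\begin{enumerate}
\item Analytic expansion is an equivalence
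\[
\An:\Shf(\M(X);\D)\xrightarrow{\ \simeq\ }\PShc(X;\D)
\]
from facial sheaves to presheaves that take directed unions to limits.
\item The presheaf $\An F$ is polynomial of degree $\le k$ if and only if $F$ is
supported on the measures with at most $k$ points in their support.
\item The value of $\An F$ on $\{f<0\}$ is the object of vanishing cycles of $F$ at
the origin for the linear form $\mu\mapsto\int f\,d\mu$. In this sense $\An$ is a
Fourier-Sato transform.
\item The inverse of $\An$ extends to a symmetric monoidal functor, which takes the
pointwise tensor product of presheaves to the convolution of sheaves.
\end{enumerate}

\subsection*{The cone $\M(N)$ of a closed manifold}
The following is proved in \S\ref{sec:taylor}. Let $G=\An F$ with $F$ facial.
\begin{enumerate}
\item $G$ is a good cofunctor if and only if $F$ is constant along isotopies of $N$.
\item In that case $T_kG$ corresponds to the restriction of $F$ to measures supported
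on at most $k$ points.
\item The map $G\to T_\infty G$ corresponds to the hypercompletion of $F$. Hence
\[
\text{the Taylor tower of $G$ converges}\quad\Longleftrightarrow\quad F\text{ is a hypersheaf}.
\]
In particular, analytic sheaves on $N$ are the isotopy invariant facial hypersheaves
on $\M(N)$.
\end{enumerate}

Several of the ideas we use come from earlier work. Our inclusion-exclusion
argument (Proposition~\ref{prop:ie}) extends the cup-cap equivalence of \cite{DHS}
from boundedly many disjoint disks to arbitrary open sets. It is also a relative of
Verdier duality for stably compact spaces \cite{Aok,Leh}, which we do not use.
Probability measures supported on at most $k$ points form the barycenter spaces,
which occur in Vassiliev's resolutions of discriminants; see \cite{KK}. The formula
for the inverse of $\An$ follows the pattern of the coherent-constructible
correspondence \cite{FLTZ}. Taylor approximations have been described as
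sheafifications for the Weiss topologies \cite{Wei,BW,Ara}, and through functors on
spaces of finite subsets \cite{STS}. Those descriptions discard the remainder,
whereas $G$ can be recovered from the sheaf $F$. For a topos theoretic treatment of
Goodwillie's homotopy calculus, in which $\infty$-connected maps also play a role,
see \cite{ABFJ}.

\subsection*{Outlook}
\begin{enumerate}
\item \textbf{Convergence.} We characterize convergence and deduce one sufficient
condition (Corollary~\ref{cor:bounded}). We do not decide convergence for any
particular space of embeddings, and our arguments require stable coefficients.
\item \textbf{$t$-structures.} For the circle, \cite{DHS} identify paracyclic objects
of an abelian category with perverse sheaves. We leave open whether the analogous
heart has a geometric description in higher dimensions.
\end{enumerate}

\section*{Glossary and conventions}
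\begin{itemize}
\item $\D$ is a compactly generated stable $\infty$-category, and $\Hom$ denotes mapping spectra.
\item $X$ is a nonempty compact metrizable space, and $N$ is a closed smooth manifold.
\item $\U(-)$ is the poset of open subsets. We write $U'\Subset U$ if $U'$ has compact closure contained in $U$.
\item $\DD(N)\supset\DD_{\le k}(N)$ are the posets of opens diffeomorphic to a disjoint
union of finitely many, respectively at most $k$, copies of $\RR^{\dim N}$.
\item A \emph{sheaf} satisfies descent for open covers. It is \emph{stalkless} if all
its stalks vanish. A \emph{hypersheaf} is a sheaf $F$ with $\Hom(K,F)=0$ for all
stalkless $K$. The \emph{hypercompletion} of a sheaf is the essentially unique
stalkwise equivalence to a hypersheaf.
\item The \emph{$2$-out-of-$6$ rule} says that if $ba$ and $cb$ are equivalences, then so are $a,b,c$.
\item (S1)--(S3) are the standard facts recalled in Appendix~\ref{app}.
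\end{itemize}

\section{Continuous presheaves from sheaves on measures}

\subsection{Continuous and polynomial presheaves}

\begin{defi}
A presheaf $G:\U(X)^{\op}\to\D$ is \emph{continuous} if it takes directed unions to
limits. These form a full subcategory $\PShc(X;\D)\subset\PSh(X;\D)$. The \emph{germ}
of a presheaf $G$ at a closed set $A$ is $G_A=\colim_{U\supset A}G(U)$. We call $G$
\emph{flat} if $G_S=0$ for every finite, possibly empty, set $S\subset X$.
\end{defi}

Directed sets are nonempty, so there is no condition on $G(\emptyset)$. It suffices
to test continuity on increasing sequences. Indeed, this gives
$G(U)\simeq\lim_{U'\Subset U}G(U')$, and for a directed union $U=\bigcup U_\alpha$ the
posets $\{U'\Subset U_\alpha\}$ exhaust $\{U'\Subset U\}$.

For an open set $U$ we define the \emph{difference}
\[
\Delta_UG(V)=\cof\big(G(U\cup V)\to G(V)\big).
\]
Thus $\Delta_{U_1}\cdots\Delta_{U_n}G(V)$ is the total cofiber of the cube
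$I\mapsto G(V\cup\bigcup_{i\in I}U_i)$. As in \cite[2.2]{Wei}, $G$ is \emph{polynomial
of degree $\le k$} if the cube $I\mapsto G(U\setminus\bigcup_{i\in I}A_i)$ is
Cartesian whenever $A_0,\dots,A_k$ are pairwise disjoint closed subsets of an open
set $U$.

\begin{lem}\label{lem:poly}
$G$ is polynomial of degree $\le k$ if and only if
$\Delta_{U_0}\cdots\Delta_{U_k}G=0$ for all pairwise disjoint opens $U_0,\dots,U_k$.
\end{lem}
\begin{proof}
The two conditions concern the same cubes. Given $V$ and the $U_i$, take
$U=V\cup\bigcup U_i$ and $A_i=U_i\setminus V$. Given $U$ and the $A_i$, take
$V=U\setminus\bigcup A_i$ and choose pairwise disjoint neighborhoods $U_i$ of the $A_i$
in the metrizable space $U$.
\end{proof}

\subsection{Measures and their supports}

Let $\M=\M(X)$ be the cone of finite positive Borel measures on $X$ with the
weak-$*$ topology. It is metrizable and locally compact, and its convex open subsets
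form a basis closed under finite intersections. For $A$ closed and $U$ open we have
the closed, respectively open, convex subsets
\[
\M(A)=\{\mu\mid\operatorname{supp}\mu\subset A\},\qquad
\ch U=\{\mu\mid\mu(U)>0\}=\M\setminus\M(X\setminus U).
\]
The measures whose support has at most $k$ points form a closed subset $\M_{\le k}$.

Let $H$ be the set of all closed subsets of $X$, with the lower Vietoris topology.
This topology is generated by the sets $\Diamond U=\{A\mid A\cap U\ne\emptyset\}$. The
operation $\Diamond$ preserves unions, and open subsets of $H$ are closed under
passing to larger closed sets. The support map $s:\M\to H$ is surjective, and it is
continuous because $s^{-1}\Diamond U=\ch U$.

\begin{lem}\label{lem:open}
Let $W\subset\M$ and $O\subset H$ be open. Then $s^{-1}O$ is convex, and
\[
sW=\{A\in H\mid W\cap\M(A)\ne\emptyset\}
\]
is open.
\end{lem}
\begin{proof}
The support of a point inside a segment contains the supports of the endpoints, which
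gives the first claim. If $\mu\in W\cap\M(A)$ and $\nu$ has support $A$, then
$\mu+\epsilon\nu$ has support $A$ and lies in $W$ for small $\epsilon>0$. This proves
the formula. Finitely supported measures are dense in $\M(A)$, so for $A\in sW$ there
is $\sum a_i\delta_{x_i}\in W$ with $x_i\in A$. Choose neighborhoods $U_i$ of $x_i$ such
that $\sum a_i\delta_{y_i}\in W$ for all $y_i\in U_i$. Then
$A\in\bigcap\Diamond U_i\subset sW$.
\end{proof}

\subsection{Analytic expansion}

\begin{defi}
A sheaf $F$ on $\M$ is \emph{facial} if its pullback along
\[
(0,1)\times\M\times\M\longrightarrow\M,\qquad(t,\mu,\nu)\mapsto(1-t)\mu+t\nu
\]
is the pullback of a sheaf on $\M\times\M$. Facial sheaves form a full subcategory
$\Shf(\M;\D)$. For sheaves $F$ on $\M$ and $E$ on $H$, the \emph{analytic expansions}
are the presheaves
\[
\An F(U)=\fib\big(F(\M)\to F(\ch U)\big),\qquad
\An_HE(U)=\fib\big(E(H)\to E(\Diamond U)\big).
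\]
\end{defi}

Both are continuous, and $\An=\An_H\circ s_*$.

\begin{rem}
Let $C(N)$ be the open cone on $N$. The map $q:\SP^k(C(N))\to\M(N)$,
$\sum(x_i,r_i)\mapsto\sum r_i\delta_{x_i}$, has image $\M_{\le k}$. The preimage of
$\ch U$ consists of the sums with a summand in $U\times\RR_{>0}$. So on radial opens
the functor of \cite{DHS} is $\An\circ q_*$.
\end{rem}

\section{$\M(X)$ and the general Dold-Kan correspondence}\label{sec:dk}

\subsection{The results}

\begin{thm}\label{thm:dk}
For every compact metrizable space $X$, analytic expansion is an equivalence
\[
\An:\Shf(\M(X);\D)\xrightarrow{\ \simeq\ }\PShc(X;\D).
\]
If $F$ is facial and $G=\An F$, then
$F(\ch{U_1}\cap\dots\cap\ch{U_n})\simeq\Delta_{U_1}\cdots\Delta_{U_n}G(\emptyset)$.
\end{thm}
\begin{proof}
We show in \S\ref{sub:ie} that $\An_H$ is an equivalence, and in \S\ref{sub:descent}
that $s_*$ is an equivalence from facial sheaves to $\Sh(H;\D)$. The formula follows
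from Lemma~\ref{lem:diff}.
\end{proof}

\begin{thm}\label{thm:dict}
Let $F$ be facial and $G=\An F$.
\begin{enumerate}
\item $G$ is polynomial of degree $\le k$ if and only if $F$ restricts to zero on
$\M\setminus\M_{\le k}$.
\item For a continuous function $f:X\to\RR$ let $Z_f=\{\mu\mid\int f\,d\mu\ge0\}$. Then
\[
G(\{f<0\})\simeq\Gamma_{Z_f}(\M;F)\simeq(\Gamma_{Z_f}F)_0 .
\]
\item For a closed set $A\subset X$ we have
$\Gamma_{\M(A)}(\M;F)\simeq G(X\setminus A)$ and $\Gamma_c(\M(A);F)\simeq G_A$.
\item The functor $\An:\Sh(\M;\D)\to\PSh(X;\D)$ has a left adjoint $\Phi$ with facial
values, and $\Phi G\simeq F$. If $\D$ is presentably symmetric monoidal, then $\Phi$
is symmetric monoidal for the pointwise tensor product and the convolution along
$+:\M\times\M\to\M$.
\end{enumerate}
\end{thm}
\begin{proof}
See \S\ref{sub:dict}.
\end{proof}

The middle term in (2) is the usual formula for the stalk at $f$ of a Fourier-Sato
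transform \cite[\S3.7]{KS}, and every open subset of $X$ has the form $\{f<0\}$. The two
functors in (3) are Verdier dual, so on $X$ Verdier duality amounts to passing to the
complement.

\subsection{Inclusion-exclusion}\label{sub:ie}

We write $i_{y*}d$ for the skyscraper sheaf with value $d$ on the opens containing
$y$ and value $0$ on the others.

\begin{lem}\label{lem:finite}
On a finite $T_0$-space, the skyscrapers generate all sheaves under finite limits and
colimits.
\end{lem}
\begin{proof}
Let $Z$ be the closure of the set of points at which $E$ has nonzero stalk. Choose
$y\in Z$ that is not in the closure of another point of $Z$. The fiber of
$E\to i_{y*}E_y$ is supported on the closed set $Z\setminus\{y\}$, and we conclude by
induction.
\end{proof}

\begin{prop}\label{prop:ie}
The functor $\An_H:\Sh(H;\D)\to\PShc(X;\D)$ is an equivalence.
\end{prop}
\begin{proof}
Let $\R$ be the lattice of opens of $H$ generated by the $\Diamond U$ under finite
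unions and intersections. Call a presheaf on $\R$ \emph{finitary} if it satisfies
descent for finite covers.

\emph{Step 1: $\An_H$ is an equivalence from finitary presheaves on $\R$ to
$\PSh(X;\D)$.} Let $L\subset\U(X)$ be a finite subset which contains $\emptyset$ and is
closed under unions. Let $\R_L\subset\R$ be generated by the $\Diamond U$ with $U\in L$.
Both $\U(X)=\bigcup L$ and $\R=\bigcup\R_L$ are directed unions. So it suffices to show
that $\An_H$ identifies finitary presheaves on $\R_L$ with presheaves on $L$.

Give $L$ the topology whose opens are the downward closed subsets. Let $\pi:H\to L$
send $A$ to the largest member of $L$ disjoint from $A$. This map is surjective, as
$\pi(X\setminus V)=V$. We have $\Diamond U=\pi^{-1}\{V\mid U\not\subset V\}$ for $U\in L$,
and every downward closed set is an intersection of sets $\{V\mid U\not\subset V\}$.
Hence $\pi^{-1}:\U(L)\to\R_L$ is an isomorphism, and finitary presheaves on $\R_L$ are
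sheaves on the finite space $L$.

The functor $\An_H$ takes $i_{V*}d$ to the presheaf $h_V\otimes d$, which has value $d$
on the $U\subset V$ and $0$ elsewhere. The spectra
\[
\Hom(i_{V*}d,\,i_{V'*}d')\qquad\text{and}\qquad\Hom(h_V\otimes d,\,h_{V'}\otimes d')
\]
both vanish unless $V\subset V'$. If $V\subset V'$, they are identified with
$\Hom(d,d')$ by global sections and by evaluation at $\emptyset$, respectively. Since
$\An_HE(\emptyset)=E(H)$, the exact functor $\An_H$ is fully faithful on skyscrapers.
It is therefore fully faithful by Lemma~\ref{lem:finite}. It is essentially surjective
because the $h_V\otimes d$ generate all presheaves on $L$: for $V$ maximal with
$G(V)\ne0$, pass to the cofiber of $h_V\otimes G(V)\to G$ and use induction.

\emph{Step 2: if $E$ is finitary and $G=\An_HE$ is continuous, then $E$ is a sheaf.}
Let $P$ be a lattice polynomial in $n$ variables. We claim that
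\begin{equation}\label{eq:cts}
(U_1,\dots,U_n)\mapsto E\big(P(\Diamond U_1,\dots,\Diamond U_n)\big)
\quad\text{takes directed unions to limits.}
\end{equation}
Write $P$ as a meet of $m$ joins of variables. The case $m=0$ is trivial, and the case
$m=1$ holds because $E(\Diamond U)\simeq\cof(G(U)\to G(\emptyset))$. In general write
$P=P'\wedge J$, where $J$ is a join. Both $P'$ and $P'\vee J$ are meets of $m-1$ joins.
Since $\D$ is stable, the Mayer-Vietoris square expresses the value on $P$ as a finite
colimit of the values on $P'$, $J$ and $P'\vee J$. This proves \eqref{eq:cts}.

By (S1) it remains to check descent for a directed union $O=\bigcup O_\alpha$ in $\R$.
Write $O=P(\Diamond U_1,\dots,\Diamond U_n)$, and for $U_i'\Subset U_i$ put
$O'=P(\Diamond U'_1,\dots,\Diamond U'_n)$. We claim that $O'\subset O_\alpha$ for large
$\alpha$. Write $P$ as a join of meets and consider one meet, indexed by $I$. The sets
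$\{x_i\mid i\in I\}$ with $x_i\in\overline{U_i'}$ lie in $O$ and form a continuous image of
the compact space $\prod_{i\in I}\overline{U_i'}$. So they all lie in one $O_\alpha$, which
then contains $\bigcap_{i\in I}\Diamond U_i'$. This proves the claim. Using
\eqref{eq:cts} twice, we get
\[
\lim_\alpha E(O_\alpha)\simeq\lim_{(U_i')}\lim_\alpha E(O_\alpha\cap O')
\simeq\lim_{(U_i')}E(O')\simeq E(O).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:diff}
Let $E$ be a sheaf on $H$, let $G=\An_HE$ and $B=\Diamond U_1\cap\dots\cap\Diamond U_n$.
Then $\An_H$ takes the sheaf $E(B\cap-)$ to $\Delta_{U_1}\cdots\Delta_{U_n}G$.
\end{lem}
\begin{proof}
By induction we may take $n=1$. The octahedral axiom and Mayer-Vietoris give, naturally in $V$,
\[
\Delta_UG(V)\simeq\fib\big(E(\Diamond U\cup\Diamond V)\to E(\Diamond V)\big)
\simeq\fib\big(E(\Diamond U)\to E(\Diamond U\cap\Diamond V)\big).\qedhere
\]
\end{proof}

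\subsection{Descent along the support map}\label{sub:descent}

Equivalences of sheaves on $\M$ or $H$ cannot be detected on stalks. We use convex
open sets instead.

\begin{prop}\label{prop:pullback}
For a sheaf $E$ on $H$ and a convex open set $W\subset\M$ we have
$(s^*E)(W)\simeq E(sW)$. The functor $s^*$ is fully faithful and preserves limits.
\end{prop}
\begin{proof}
We first show that $W\mapsto E(sW)$ satisfies descent on the basis of convex opens.
Let $W=\bigcup_{\alpha\in I}W_\alpha$ be a cover in this basis, and put
$W_S=\bigcap_{\alpha\in S}W_\alpha$ for finite nonempty $S\subset I$. We must show that
\begin{equation}\label{eq:desc}
E(sW)\longrightarrow\lim_SE(sW_S)
\end{equation}
is an equivalence.

Suppose that $I$ is finite. The finitely many opens $sW$ and $sW_S$ are pulled back
along a surjection from $H$ to a finite $T_0$-space, and \eqref{eq:desc} only depends on
the pushforward of $E$ to that space. By Lemma~\ref{lem:finite} we may assume that
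$E=i_{A*}d$. If $W\cap\M(A)$ is empty, both sides vanish. Otherwise, by
Lemma~\ref{lem:open}, \eqref{eq:desc} is the map $d\to d^{K}$, where $K$ is the nerve of
the cover of $W\cap\M(A)$ by the sets $W_\alpha\cap\M(A)$. All these sets are convex, so
$K$ is contractible by the nerve theorem.

Now let $I$ be arbitrary. Every compact convex set $C\subset W$ lies in a convex open
$W'\Subset W$, namely $W'=\M\cap(C+B)$ for a small convex weak-$*$ open neighborhood $B$ of
$0$ on which the total mass is bounded. The convex hull of two compact convex sets is
compact. So the convex opens $W'\Subset W$ form a directed cover of $W$. Each $W'$ is
covered by every sufficiently large finite subfamily of $(W_\alpha\cap W')_{\alpha\in I}$.
Passing to the limit over these subfamilies gives
$E(sW')\simeq\lim_SE(s(W_S\cap W'))$. Passing to the limit over $W'$ proves that
\eqref{eq:desc} is an equivalence.

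The maps $W\mapsto sW$ and $O\mapsto s^{-1}O$ are adjoint maps between the posets of
convex opens of $\M$ and of opens of $H$. Hence $E\mapsto E(s-)$ is left adjoint to
$F\mapsto F(s^{-1}-)$ on presheaves. Both functors preserve sheaves and the second is
$s_*$, so the first is $s^*$ by (S1). The formula shows that $s^*$ preserves limits.
The unit is an equivalence because $ss^{-1}O=O$.
\end{proof}

\begin{prop}\label{prop:facial}
A sheaf $F$ on $\M$ is facial if and only if it lies in the essential image of $s^*$.
\end{prop}
\begin{proof}
The support of $(1-t)\mu+t\nu$ does not depend on $t\in(0,1)$, so every $s^*E$ is facial.

Let $F$ be facial, let $W$ be a convex open set and put $O=s^{-1}sW$. On $W$, the counit
$s^*s_*F\to F$ is the restriction $F(O)\to F(W)$. By (S1) it suffices to show that this
map is an equivalence.

For $\nu\in O$ there is $\sum a_i\delta_{x_i}\in W$ with $x_i\in\operatorname{supp}\nu$. Let
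$b_i\ge0$ be a bump function concentrated near $x_i$ with $\int b_i\,d\nu=1$. For narrow
bumps and small $\delta>0$, the strictly positive continuous function
$\varphi=\delta+\sum a_ib_i$ satisfies $\varphi\nu\in W$. The condition $\varphi\nu\in W$ is
open in $\nu$ and convex in $\varphi$. A partition of unity on $O$ therefore gives
strictly positive functions $\varphi_\nu$, continuous in $\nu$ for the supremum norm, such
that $r(\nu)=\varphi_\nu\nu$ defines a continuous map $r:O\to W$. Put
\[
h_t(\nu)=\big(1+t(\varphi_\nu-1)\big)\nu,\qquad
\epsilon(\nu)=\frac{\min(1,\min\varphi_\nu)}{1+\|\varphi_\nu-1\|}.
\]
Then $h_t(\nu)\in\M$ for $-\epsilon(\nu)\le t\le1+\epsilon(\nu)$. So the path $h_t(\nu)$,
$0\le t\le1$, runs inside an open segment whose endpoints depend continuously on $\nu$.
Let $h:\RR\times O\to O$ be this homotopy, made stationary outside $[0,1]$. It takes
$\RR\times W$ to $W$ by convexity, and $h^*F$ is constant along $\RR$ because $F$ is
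facial.

Let $O_1$ be either $O$ or $W$. By (S2), restricting sections of $h^*F$ from
$\RR\times O_1$ to any slice $\{t\}\times O_1$ is an equivalence. As $h_0$ is the identity,
pullback along $h_1=r$ gives an equivalence $F(O_1)\to(r^*F)(O_1)$. Now apply the
$2$-out-of-$6$ rule to
\[
F(O)\longrightarrow F(W)\longrightarrow(r^*F)(O)\longrightarrow(r^*F)(W).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:dk}. From now on $F$, $E=s_*F$ and
$G=\An F$ denote corresponding objects. By the last two propositions, facial sheaves
are closed under limits and colimits.

\subsection{Degree, vanishing cycles and convolution}\label{sub:dict}

\begin{proof}[Proof of Theorem~\ref{thm:dict}]
(1) The closed sets with more than $k$ points form an open subset of $H$. It is covered
by the sets $B=\Diamond U_0\cap\dots\cap\Diamond U_k$ with pairwise disjoint $U_i$. Since
$F=s^*E$ and $E=s_*F$, the sheaf $F$ vanishes outside $\M_{\le k}$ if and only if
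$E(B\cap-)=0$ for all such $B$. Apply Lemmas~\ref{lem:diff} and~\ref{lem:poly}.

(2) The convex opens $B_\epsilon=\{\mu\mid\mu(X)<\epsilon\}$, $0<\epsilon\le\infty$, form a
neighborhood basis of $0$, and the sets $B_\epsilon\setminus Z_f$ are convex as well. We
have $sB_\epsilon=H$ and $s(B_\epsilon\setminus Z_f)=\Diamond\{f<0\}$. By
Proposition~\ref{prop:pullback}, the fiber of
$F(B_\epsilon)\to F(B_\epsilon\setminus Z_f)$ is $G(\{f<0\})$ for every $\epsilon$.

(3) The first formula is the definition of $\An$. For an interval $I$ put
$C_I=\{\mu\in\M(A)\mid\mu(X)\in I\}$. If $I$ is compact, then $C_I$ is compact and convex.
So $\Gamma(C_I;F)\simeq\colim_WE(sW)$, where $W$ runs over the convex open neighborhoods
of $C_I$. If $0\in I$, this is $E(H)$. If $I\subset\RR_{>0}$, it is
$\colim_{U\supset A}E(\Diamond U)$. Indeed, each $\ch U$ with $U\supset A$ is such a
neighborhood, and conversely $sW\supset\Diamond U$ for $U=\{x\mid r\delta_x\in W\}$ and
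$r\in I$. For $0<r<r'$ we obtain
\[
\Gamma_c(C_{[0,r)};F)\simeq\fib\big(\Gamma(C_{[0,r]};F)\to\Gamma(C_{\{r\}};F)\big)\simeq G_A,
\qquad\Gamma_c(C_{[r,r')};F)\simeq0 .
\]
Now take the colimit over $r$.

(4) The left adjoint $\Phi$ sends $h_U\otimes d$ to the constant sheaf with value $d$ on
the closed set $\M(X\setminus U)$. These sheaves are pulled back from $H$, so all values
of $\Phi$ are facial. Thus $\Phi$ is also left adjoint to the restriction of $\An$ to
facial sheaves. That restriction is fully faithful, so $\Phi\An F\simeq F$.

In the monoidal case, convolution $F_1*F_2=+_!(F_1\boxtimes F_2)$ is defined by the six
functor formalism of \cite{Vol}. Its unit is $\one_{\{0\}}=\one_{\M(\emptyset)}$. The map
$+:\M(A)\times\M(B)\to\M(A\cup B)$ is proper, affine and surjective. Preimages of nonempty
convex opens are therefore contractible. By (S1) and (S2), the natural map
\[
\one_{\M(A\cup B)}\longrightarrow\one_{\M(A)}*\one_{\M(B)}
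\]
is an equivalence, and it is compatible with restriction to smaller $A$ and $B$. Hence
$U\mapsto(\one_{\M(X\setminus U)}\to\one_{\{0\}})$ is a map from $\U(X)$ to the poset of
idempotent coalgebras, and it preserves finite meets. Idempotent coalgebras are
uniquely cocommutative, and the product of cocommutative coalgebras is the tensor
product \cite[4.8.2.9, 3.2.4.7]{HA}. So we obtain a symmetric monoidal functor from
$(\U(X),\cap)$. Its $\D$-linear colimit preserving extension is $\Phi$, which is thus
symmetric monoidal for Day convolution. Day convolution for $\cap$ is the pointwise
tensor product.
\end{proof}

\section{$\M(N)$ and the Taylor tower}\label{sec:taylor}

A \emph{Weiss hypersheaf} on $X$ is a presheaf $G$ with $\Hom(K,G)=0$ for every flat
presheaf $K$. These are the hypersheaves for the Weiss topology, in which a family
covers $U$ if every finite subset of $U$ lies in one of its members. Every presheaf has
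a \emph{Weiss hypersheafification}, a map to a Weiss hypersheaf with flat fiber.

An \emph{ambient isotopy} of $N$ is a smooth family $\phi=(\phi_t)_{t\in\RR}$ of
diffeomorphisms. A sheaf on $\M(N)$ is \emph{isotopy invariant} if, for every $\phi$, its
pullback along $(t,\mu)\mapsto(\phi_t)_*\mu$ is constant along $\RR$.

We recall the terminology of \cite{Wei}. An inclusion $U\subset V$ of opens of $N$ is an
\emph{isotopy equivalence} if there is a smooth embedding $V\to U$ such that both
composites are smoothly isotopic to the identity. A \emph{good cofunctor} is a
continuous presheaf which inverts isotopy equivalences. Its approximation $T_kG$ is the
right Kan extension of $G|\DD_{\le k}(N)$.

\subsection{The results}

\begin{thm}\label{thm:hyper}
Let $X$ be compact metrizable, $F$ a facial sheaf on $\M(X)$ and $G=\An F$.
\begin{enumerate}
\item $F$ is stalkless if and only if $G$ is flat.
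\item The hypercompletion of $F$ is facial, and its analytic expansion is the Weiss
hypersheafification of $G$.
\end{enumerate}
\end{thm}
\begin{proof}
See \S\ref{sub:stalks}.
\end{proof}

\begin{thm}\label{thm:taylor}
Let $N$ be a closed smooth manifold.
\begin{enumerate}
\item Analytic expansion is an equivalence from isotopy invariant facial sheaves on
$\M(N)$ to good cofunctors on $N$.
\item It takes $F\to(i_k)_*i_k^*F$ to $G\to T_kG$, where $i_k:\M_{\le k}\to\M$ is the inclusion.
\item It takes the hypercompletion of $F$ to $G\to T_\infty G$. In particular,
$G\simeq T_\infty G$ if and only if $F$ is a hypersheaf, and $T_\infty G=0$ if and only if
$F$ is stalkless.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is proved in \S\ref{sub:isotopy}, and parts (2) and (3) in \S\ref{sub:tower}.
\end{proof}

\subsection{Stalks and hypercompletion}\label{sub:stalks}

\begin{lem}\label{lem:stalks}
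We have $F_\mu\simeq E_{\operatorname{supp}\mu}$. For $A\subset X$ closed and $S\subset X$ finite,
\[
E_A\simeq\colim_{S'\subset A\text{ finite}}E_{S'},\qquad
E_S\simeq\tcof\,(G_T)_{T\subset S}.
\]
In particular, the stalks of $F$ vanish on $\M_{\le k}$ if and only if $G_S=0$ whenever
$|S|\le k$.
\end{lem}
\begin{proof}
The first statement holds because $F=s^*E$. The neighborhood filter of $A$ in $H$ is the
directed union of the neighborhood filters of its finite subsets, which gives the
formula for $E_A$. The sets $\bigcap_{x\in S}\Diamond U_x$ with $x\in U_x$ form a
neighborhood basis of $S$. By Lemma~\ref{lem:diff}, the value of $E$ on such a set is the
total cofiber of $T\mapsto G(\bigcup_{x\in T}U_x)$. Passing to the colimit gives the
formula for $E_S$. The last assertion follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Part (1) follows from Lemma~\ref{lem:stalks}. For (2), let $G\to\hat G$ be the Weiss
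hypersheafification. Directed covers are Weiss covers, so $\hat G$ is continuous. Let
$F\to\hat F=s^*\hat E$ be the corresponding map of facial sheaves. It is a stalkwise
equivalence by (1). It remains to show that $\Hom(K,\hat F)=0$ for every stalkless sheaf
$K$ on $\M$, facial or not.

By Proposition~\ref{prop:pullback}, $s^*$ has a left adjoint $s_\sharp$. For finite $S$,
the sheaf $s^*i_{S*}d$ vanishes outside $\M(S)\cong\RR^S_{\ge0}$. So it is a hypersheaf by
(S3), and
\[
\Hom\big((s_\sharp K)_S,d\big)\simeq\Hom(K,s^*i_{S*}d)=0\qquad\text{for all }d\in\D .
\]
Hence $(s_\sharp K)_S=0$, and $\An_Hs_\sharp K$ is flat by Lemma~\ref{lem:stalks}. Therefore
\[
\Hom(K,\hat F)\simeq\Hom(s_\sharp K,\hat E)\simeq\Hom(\An_Hs_\sharp K,\hat G)=0.\qedhere
\]
\end{proof}

\subsection{Isotopies}\label{sub:isotopy}

We need to evaluate $G$ on moving open sets. Let $\mathbf U\subset\RR\times N$ be open,
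with slices $\mathbf U_t$. Then
$\Diamond\mathbf U=\{(t,A)\mid A\cap\mathbf U_t\ne\emptyset\}$ is open in $\RR\times H$.
With $p:\RR\times H\to H$ the projection, define a sheaf on $\RR$ by
\[
\G(\mathbf U)(J)=\fib\big(p^*E(J\times H)\to p^*E(\Diamond\mathbf U\cap(J\times H))\big).
\]
It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\G$ is contravariant in $\mathbf U$ and takes directed unions to limits. The
restriction $\G(\mathbf U)|J$ only depends on $\mathbf U\cap(J\times N)$.
\item By (S2), $\G(\RR\times U)$ is the constant sheaf with value $G(U)$, naturally in $U$.
\item For an ambient isotopy $\phi$, put $\phi U=\{(t,\phi_tx)\mid x\in U\}$ and
$a(t,A)=\phi_tA$. Then $U\mapsto\G(\phi U)(J)$ is the analytic expansion of the sheaf
$a^*E(J\times-)$ on $H$. This follows by applying the homeomorphism
$(t,A)\mapsto(t,\phi_tA)$.
\end{enumerate}
Using $\M$ and $F$ in place of $H$ and $E$, we get sheaves $\G'(\mathbf U)$ with the
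same three properties.

\begin{proof}[Proof of Theorem~\ref{thm:taylor}(1)]
\emph{Suppose that $G$ is good.} We show that every $\G(\phi U)$ is constant. By (iii)
and Proposition~\ref{prop:ie}, the map $a^*E(\RR\times-)\to a^*E(J\times-)$ is then an
equivalence for each nonempty open interval $J$. So $a^*E$ is constant along $\RR$ by
(S2), and pulling back to $\RR\times\M$ shows that $F$ is isotopy invariant.

Limits of constant sheaves on $\RR$ are constant. By (i) we may therefore assume that
$U=\{f<0\}$ for a smooth function $f$ without critical values in some $[-\eta,\eta]$.
For $|c|<\eta$ put $U^c=\{f<c\}$. The inclusions between these sets are isotopy
equivalences. Consider the sheaves
\[
P(c)=\G(\phi U^c),\qquad Q(c)=\colim_{c'>c}P(c').
\]
Given $t_0$ and $c_1<c_2$, compactness of $N$ shows that
\begin{equation}\label{eq:sandwich}
\phi_tU^{c_1}\subset\phi_{t_0}U^{c_2}\quad\text{and}\quad
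\phi_{t_0}U^{c_1}\subset\phi_tU^{c_2}\qquad\text{for all $t$ near $t_0$.}
\end{equation}
So the families $(\phi U^{c'})_{c'>c}$ and $(\RR\times\phi_{t_0}U^{c'})_{c'>c}$ have
mutually cofinal germs along $\{t_0\}\times N$. By (i) and (ii),
\[
Q(c)_{t_0}\simeq\colim_{c'>c}G(\phi_{t_0}U^{c'}),
\]
naturally in $c$. Since $G$ is good, the transition maps of $Q$ are stalkwise
equivalences. They are equivalences by (S3). By (i) we have
$P(c)\simeq\lim_{c'<c}P(c')\simeq\lim_{c'<c}Q(c')$, so the transition maps of $P$ are
equivalences too.

Now fix $0<\delta<\eta/2$. By \eqref{eq:sandwich} there is an interval $J$ around $t_0$ on which
\[
\phi_{t_0}U^{-\delta}\subset\phi_tU^0\subset\phi_{t_0}U^{\delta}\subset\phi_tU^{2\delta}.
\]
The $2$-out-of-$6$ rule identifies $P(0)|J$ with the constant sheaf
$G(\phi_{t_0}U^\delta)$. Thus $P(0)=\G(\phi U)$ is locally constant, and hence constant.

\emph{Suppose that $F$ is isotopy invariant.} By (iii), every $\G'(\phi U)$ is constant.
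Let $V$ be open, and let $e_t:V\to V$ be a smooth family of embeddings with
$e_t=\mathrm{id}$ for $t\le0$ and $e_t=e_1$ for $t\ge1$. The open set
$\mathbf V=\{(t,e_tx)\mid x\in V\}$ is the directed union of the analogous sets for
$V'\Subset V$. By the isotopy extension theorem, each of these has the form $\phi V'$.
So $\G'(\mathbf V)$ is constant. The map of constant sheaves
$\G'(\RR\times V)\to\G'(\mathbf V)$ is an equivalence over $t<0$, and therefore also over
$t>1$. This says that $G(V)\to G(e_1V)$ is an equivalence.

Finally, let $U\subset V$ be an isotopy equivalence with isotopy inverse $j$. We have
just seen that $G$ inverts $jV\subset V$ and $jU\subset U$. The $2$-out-of-$6$ rule for
$jU\subset jV\subset U\subset V$ shows that $G$ inverts $U\subset V$.
\end{proof}

\subsection{The Taylor tower and its remainder}\label{sub:tower}

We use one result of Weiss \cite[3.8, 4.1]{Wei}: \emph{if a presheaf on $\DD_{\le k}(N)$
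inverts isotopy equivalences, then its right Kan extension to $\U(N)$ is good and
polynomial of degree $\le k$.} It is stated there for spaces. The $\D$-valued case
follows by taking mapping spaces out of objects of $\D$; see also \cite{Ara}.

\begin{proof}[Proof of Theorem~\ref{thm:taylor}(2) and (3)]
Embed $N$ in a Euclidean space. The moments of degree $\le2k$ give a map from
$\M_{\le k}$ to a Euclidean space. It is injective by polynomial interpolation, and
proper because the total mass is one of the moments. So it is a closed embedding, and
(S3) applies to $\M_{\le k}$.

Let $F\to F_k$ be the map of facial sheaves corresponding to $G\to T_kG$. By
Theorem~\ref{thm:dict}(1) we have $F_k\simeq(i_k)_*i_k^*F_k$. The map $G\to T_kG$ is an
equivalence on $\DD_{\le k}(N)$, and hence on germs at sets of at most $k$ points. By
Lemma~\ref{lem:stalks}, $i_k^*F\to i_k^*F_k$ is a stalkwise equivalence. It is an
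equivalence by (S3), which proves (2).

Each $F_k$ is a hypersheaf by (S3), and so is $F_\infty=\lim_kF_k$. This sheaf is facial,
and $\An F_\infty\simeq T_\infty G$. The map $G\to T_\infty G$ is an equivalence on
$\DD(N)$, so its fiber is flat. By Theorem~\ref{thm:hyper}(1), $F\to F_\infty$ is a
stalkwise equivalence. It is therefore the hypercompletion of $F$.
\end{proof}

Let $\Sh^{\mathrm{an}}(N;\D)$ be the $\infty$-category of presheaves on $\DD(N)$ which
invert isotopy equivalences. These are the analytic sheaves of \cite{DHS}, formed with
smooth disks.

\begin{cor}
For every closed smooth manifold $N$, the functor $F\mapsto\An F|\DD(N)$ is an
equivalence from isotopy invariant facial hypersheaves on $\M(N)$ to
$\Sh^{\mathrm{an}}(N;\D)$.
\end{cor}
\begin{proof}
Right Kan extension from $\DD(N)$ is fully faithful, and it is the limit of the right
Kan extensions from the $\DD_{\le k}(N)$. By Weiss's result it identifies
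$\Sh^{\mathrm{an}}(N;\D)$ with the good cofunctors satisfying $G\simeq T_\infty G$. Apply
Theorem~\ref{thm:taylor}.
\end{proof}

The convergence theorem of \cite{GW} assumes that certain difference cubes become
highly Cartesian. Hyperdescent gives a criterion which bounds homotopy groups from
above instead.

\begin{cor}\label{cor:bounded}
Let $G$ be a good cofunctor with values in spectra. Suppose that there is an integer
$c$ with
\[
\pi_j\big(\Delta_{U_1}\cdots\Delta_{U_n}G(\emptyset)\big)=0
\]
for all $j>c$, all $n\ge0$ and all opens $U_1,\dots,U_n$. Then $G\simeq T_\infty G$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:diff} and (S1), all values of $E$ are $c$-truncated. By
Proposition~\ref{prop:pullback} and (S1), so are all values of $F$. Truncated sheaves are
hypersheaves \cite[6.5.2.9]{HTT}.
\end{proof}

\begin{exa}
Let $N$ be connected with $\pi_1N\ne1$, and let $0\ne d\in\D$. Put $G(U)=d$ if $U$ contains
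a loop that is essential in $N$, and $G(U)=0$ otherwise. With identities as the maps
between nonzero values, this is a good cofunctor with $T_\infty G=0$. The corresponding
isotopy invariant sheaf has $F_\mu=0$ for every measure $\mu$, while
$F(\M\setminus\{0\})\simeq d[1]$. Like Example~\ref{exa:finite}, this shows that
Theorem~\ref{thm:dk} fails if sheaves are replaced by hypersheaves.
\end{exa}

\appendix
\section{Sheaves without hyperdescent}\label{app}

We recall three facts. The references treat sheaves of spaces. The $\D$-valued
statements follow by taking mapping spaces out of compact objects of $\D$, which
commutes with direct and inverse images.

\begin{enumerate}[label=(S\arabic*)]
\item Let $\mathcal B$ be a basis of a space $Y$ which is closed under finite
intersections. Restriction identifies sheaves on $Y$ with the presheaves on $\mathcal B$
that satisfy descent for covers by members of $\mathcal B$, and the inverse is right Kan
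extension. (Both $\infty$-topoi are $0$-localic with the same locale
\cite[\S6.4.5]{HTT}.) If $\mathcal B$ is also closed under finite unions, it suffices to
check finite covers and directed covers.

\item For any space $Y$, pullback along $p:\RR\times Y\to Y$ is fully faithful
\cite[\S A.2]{HA}. Thus $p^*F(J\times O)\simeq F(O)$ for nonempty open intervals $J$ and
opens $O$. We call a sheaf $K$ on $\RR\times Y$ \emph{constant along $\RR$} if it lies in
the image of $p^*$. Evaluating the counit shows that this holds if and only if all the
maps $K(\RR\times O)\to K(J\times O)$ are equivalences. In particular the condition is
stable under limits. It also follows that the global sections of a constant sheaf are
homotopy invariant. Locally constant sheaves on $\RR$ are constant \cite[\S A.2]{HA}.

\item On a closed subset of a Euclidean space, every stalkless sheaf is zero
\cite[7.2.1.12, 7.2.3.6]{HTT}. By adjunction, the direct image of any sheaf on such a
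space is a hypersheaf.
\end{enumerate}

\end{document}
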